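\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fit}{Fit}

\begin{document}

\title{Compact Engel groups satisfy an Engel identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an element $x$ of a profinite group $G$, consider the probability that $x$ and a random element generate a nilpotent subgroup. We show that this probability is positive for every $x$ if and only if $G$ is finite-by-($n$-Engel) for some $n$. The same condition for virtually nilpotent subgroups characterizes the profinite groups that are nilpotent-by-(finite exponent). We deduce that every compact Engel group is $n$-Engel for some $n$. The proofs use the Baire category theorem and the recent theorem that torsion profinite groups have finite exponent.
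\end{abstract}
\maketitle

\section{Introduction}

Let $\fX$ be the class $\fN$ of nilpotent groups or the class $\fV$ of virtually nilpotent groups. Let $G$ be a profinite group with normalized Haar measure $\mu$. For $x\in G$ put
\[
\Omega_{\fX}(x,G)=\{y\in G\mid \langle x,y\rangle\in\fX\},\qquad P_{\fX}(x,G)=\mu(\Omega_{\fX}(x,G)),
\]
where $\langle x,y\rangle$ is the abstract subgroup generated by $x$ and $y$. (We check in Section~\ref{sec:point} that the set is measurable.) Borrowing the terminology of \cite{DLMS}, we call $G$ \emph{$\fX$-positive} if $P_{\fX}(x,G)$ is never zero, and \emph{$\fX$-bounded-positive} if it is bounded away from zero.

Detomi, Lucchini, Morigi and Shumyatsky \cite{DLMS} studied the probability of generating a \emph{pronilpotent} subgroup with $x$. They proved that it is positive for all $x$ exactly when $G$ is finite-by-pronilpotent \cite[Theorem 3]{DLMS}. Their method is to turn positivity at each element into a closed condition on the finite quotients, and then to obtain a uniform bound on a coset from the Baire category theorem. We use this method for a problem that lives inside pronilpotent groups, where their probability is identically $1$.

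A group is \emph{Engel} if for all $x,y$ there is $n$ such that $[y,{}_n\,x]=1$, and it is \emph{$n$-Engel} if the same $n$ works for all pairs. Wilson and Zelmanov \cite{WZ} proved that profinite Engel groups are locally nilpotent, and Medvedev \cite{Med} extended this to compact groups. These results give no bound on $n$, and leave the problem of whether a compact Engel group must be $n$-Engel for some $n$.

This problem contains the exponent problem for torsion pro-$p$ groups. Indeed such a group is locally finite \cite{Zper}, hence Engel. If it is $n$-Engel, then it is (finite exponent)-by-nilpotent by a theorem of Burns and Medvedev \cite{BM}, and so it has finite exponent. The exponent problem was solved only very recently, in the preprint \cite[Theorem 1.1]{FE}:
\begin{equation}\label{eq:FE}
\text{\emph{every torsion profinite group has finite exponent.}}
\end{equation}
All four theorems below depend on \eqref{eq:FE}, which we quote and do not reprove. Our task is to deal with the elements of infinite order.

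By a \emph{section} of $G$ we mean a group $A/B$, where $B\le A$ are open normal subgroups of $G$. Abelian sections are written additively, as right $G$-modules. We say that $x$ is \emph{quasi-unipotent in $G$} if there is $n$ such that $M(x^{n!}-1)^n=0$ for every abelian section $M$ of $G$. The following statement is the step where Baire's theorem produces uniform bounds.

\begin{thm}\label{baire}
Let $L$ be a closed normal pronilpotent subgroup of a profinite group $G$. If every element of $L$ is quasi-unipotent in $G$, then $L$ contains a closed nilpotent subgroup $L^*$, normal in $G$, such that $L/L^*$ has finite exponent.
\end{thm}

A \emph{positive law} is a law $u=v$, where $u$ and $v$ are distinct words without inverses. Nilpotent-by-(finite exponent) groups satisfy a positive law, by a classical result of Mal'cev. Burns, Macedo\'nska and Medvedev \cite{BMM} proved the converse for residually finite groups. For profinite groups we obtain the same conclusion with no law assumed.

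\begin{thm}\label{vnil}
For a profinite group $G$ the following conditions are equivalent:
\begin{enumerate}
\item $G$ is $\fV$-positive;
\item every finitely generated subgroup of $G$ is virtually nilpotent;
\item $G$ has a closed normal nilpotent subgroup with quotient of finite exponent;
\item $G$ satisfies a positive law.
\end{enumerate}
\end{thm}

For the class $\fN$ the answer is different, as the $2$-adic version of an example in \cite{DLMS} shows. Let $G=\Z_2\rtimes\langle x\rangle$, where $x$ is an involution inverting $\Z_2$. This is a virtually abelian pro-$2$ group, but $\Omega_{\fN}(x,G)=\{1,x\}$.

\begin{thm}\label{nil}
For a profinite group $G$ the following conditions are equivalent:
\begin{enumerate}
\item $G$ is $\fN$-positive;
\item $G$ is $\fN$-bounded-positive;
\item $G$ has a finite normal subgroup $K$ such that $G/K$ is $n$-Engel for some $n$.
\end{enumerate}
\end{thm}

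As a consequence we settle the problem stated above. Compact groups are understood to be Hausdorff.

\begin{thm}\label{engel}
Every compact Engel group is $n$-Engel for some $n$.
\end{thm}

\section{Elements of positive probability}\label{sec:point}

Let $F$ be the free group on $a,b$. For a normal subgroup $R$ of $F$, we say that a pair $(x,y)$ \emph{satisfies $R$} if $r(x,y)=1$ for all $r\in R$. The set $\Omega_R(x,G)$ of all $y\in G$ such that $(x,y)$ satisfies $R$ is closed.

Let $F_k$ be the intersection of the subgroups of index at most $k$ in $F$, and put $R_k=\gamma_{k+1}(F_k)$. Then
\begin{equation}\label{eq:union}
\Omega_{\fV}(x,G)=\bigcup_k\Omega_{R_k}(x,G),\qquad
\Omega_{\fN}(x,G)=\bigcup_k\Omega_{\gamma_{k+1}(F)}(x,G).
\end{equation}
Thus these sets are measurable. Moreover, if $P_{\fX}(x,G)>0$, then $\mu(\Omega_R(x,G))>0$ for some $R$ with $F/R\in\fX$.

If $N$ is an open normal subgroup of $G$, any section $A/B$ has a $G$-invariant normal subgroup and a corresponding quotient which are $G$-isomorphic to
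\begin{equation}\label{eq:split}
(A\cap N)/(B\cap N)\qquad\text{and}\qquad AN/BN,
\end{equation}
respectively. We combine this with a standard density argument (compare \cite[Section 2]{AS}).

\begin{lemma}\label{density}
Let $X$ be a closed subset of $G$ with $\mu(X)>0$. There is an open normal subgroup $N$ such that, for every section $A/B$ with $A\le N$, the image of $X$ in $G/B$ contains more than half of the elements of some coset of $A/B$.
\end{lemma}

\begin{proof}
As $X$ is closed, we can choose $N$ with $\mu(XN)<2\mu(X)$. For $B\le A\le N$ we get $\mu(XB)>\mu(XA)/2$. Now average over the cosets of $A$ contained in $XA$.
\end{proof}

The next lemma uses Fox calculus and some standard facts about Noetherian rings \cite{MR}. The integral group ring of a finitely generated virtually nilpotent group is Noetherian. In a Noetherian ring the intersection of the prime ideals is nilpotent. A prime Noetherian ring has a simple Artinian ring of quotients.

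\begin{lemma}\label{fox}
Suppose that $H=F/R$ has a normal nilpotent subgroup $H_1$ of finite index $e$. There is an integer $n$, depending only on $R$ and $H_1$, with the following property. Let $M$ be an abelian normal subgroup of a finite group $K$ and let $x\in K$. If $(x,y)$ satisfies $R$ for more than half of the elements $y$ of some coset of $M$, then $M(x^e-1)^n=0$.
\end{lemma}

\begin{proof}
Define $\partial\colon F\to\Z H$ by $\partial(a)=0$, $\partial(b)=1$ and $\partial(uv)=\partial(u)v+\partial(v)$. Let $J$ be the two-sided ideal generated by $\partial(R)$.

Fix $y$ in the given coset such that $(x,y)$ satisfies $R$, and make $M$ a $\Z H$-module by $a\mapsto x$, $b\mapsto y$. For $w\in F$ and $z\in M$ we have
\[
w(x,yz)=w(x,y)\cdot\big(z\,\partial(w)\big).
\]
Hence $(x,yz)$ satisfies $R$ if and only if $z\,\partial(R)=0$. These elements $z$ form a subgroup containing more than half of $M$, so $MJ=0$. It is therefore enough to prove that some power of $a^e-1$ lies in $J$. Equivalently, we must show that $a^e=1$ in every prime quotient $S$ of $\Z H/J$.

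Let $\bar H$ and $\bar H_1$ be the images of $H$ and $H_1$ in the unit group of $S$. If $\bar H_1=1$ we are done. Otherwise let $\zeta_1,\dots,\zeta_m$ be the $\bar H$-conjugates of a nontrivial element of $Z(\bar H_1)$. The elements $\zeta_i-1$ commute and are permuted by $\bar H$, so their elementary symmetric functions are central in the group ring $\Z\bar H$.

If all these functions vanished in $S$, then $(\zeta_i-1)^m=0$ in $S$ for each $i$, and $\sum_iS(\zeta_i-1)$ would be a nonzero nilpotent ideal of a prime ring. So one of them, say $\tilde\kappa$, has nonzero image $\kappa$ in $S$. Note that $\tilde\kappa$ has augmentation zero, and that $\kappa$, being central, is not a zero divisor.

The map $\partial$ induces $\delta\colon H\to S$ with $\delta(uv)=\delta(u)v+\delta(v)$. We claim that $\delta$ vanishes on the kernel $E$ of $H\to\bar H$. For $l\in E$ and $h\in H$ we have $\delta([l,h])=\delta(l)(h-1)$. If $H_1$ has class $c$, then $[l,h_1,\dots,h_{c+1}]=1$ for all $h_i\in H_1$. Hence $\delta(l)\kappa^{c+1}=0$, and the claim follows.

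Thus $\delta$ is defined on $\bar H$. Extend it linearly to $\Z\bar H$ and put $\theta=\delta(\tilde\kappa)$. For $h\in\bar H$,
\[
\theta h=\delta(\tilde\kappa h)=\delta(h\tilde\kappa)=\delta(h)\kappa+\theta .
\]
In particular $\theta(b-1)=\kappa$ and $\theta(a-1)=0$. By the first equation, $\theta$ has a right inverse in the Artinian ring of quotients of $S$, so it is invertible there. The second equation now gives $a=1$ in $S$.
\end{proof}

\begin{prop}\label{point}
Let $G$ be a profinite group and $x\in G$.
\begin{enumerate}
\item If $P_{\fV}(x,G)>0$, then $x$ is quasi-unipotent in $G$.
\item If $G$ is pronilpotent and $P_{\fN}(x,G)>0$, then there is $n$ such that $M(x-1)^n=0$ for every abelian section $M$ of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $R$ such that $F/R$ is virtually nilpotent and $X=\Omega_R(x,G)$ has positive measure. In case (2) take $F/R$ nilpotent and $e=1$. Let $N$ be as in Lemma~\ref{density}, and let $e,n$ be as in Lemma~\ref{fox}.

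If $A/B$ is an abelian section, the first module in \eqref{eq:split} is annihilated by $(x^e-1)^n$. The second is annihilated by $x^{|G:N|}-1$, and (1) follows. In case (2) the second module is also annihilated by $(x-1)^k$, where $k$ is the nilpotency class of $G/N$.
\end{proof}

\section{Proof of Theorem \ref{baire}}

For a profinite group $K$ we write $K^m$ for the closed subgroup generated by the $m$th powers. Put
\[
s_n(t_1,\dots,t_n)=\sum_{\sigma\in S_n}t_{\sigma(1)}\cdots t_{\sigma(n)}.
\]
Zelmanov \cite{Zeng} proved that an $n$-Engel Lie algebra over a field of characteristic zero is nilpotent. This theorem also underlies the structure results of \cite{BMM,BM}. We need it in the following form.

\begin{lemma}\label{zel}
For every $n$ there are positive integers $c(n)$ and $h(n)$ with the following property. If $s_n$ vanishes on a Lie subring $\fL$ of an associative ring, then $h(n)\,u_1\cdots u_{c(n)}=0$ for all $u_i\in\fL$.
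\end{lemma}

\begin{proof}
Let $E$ be the quotient of the free unital associative ring on $t_1,t_2,\dots$ by the ideal generated by the values of $s_n$ on Lie elements. Every $u$ in the Lie subalgebra $\fL_0$ of $E\otimes\Q$ generated by the $t_i$ satisfies $u^n=0$, and hence $(\ad u)^{2n-1}=0$. So the split extension of the left module $E\otimes\Q$ by $\fL_0$ is a $(3n-1)$-Engel Lie algebra, and it is nilpotent. It follows that some product $t_1\cdots t_c$ is zero in $E\otimes\Q$, that is, it has finite additive order in $E$.
\end{proof}

The next two lemmas deal with the large and the small primes, respectively.

\begin{lemma}\label{large}
Let a finite $p$-group $P$ act on a finite abelian $p$-group $M$, with $M(y-1)^n=0$ for all $y\in P$. If $p\nmid h(n)$, then $M(y_1-1)\cdots(y_{c(n)}-1)=0$ for all $y_i\in P$.
\end{lemma}

\begin{proof}
Let $A$ be the image of $\Z P$ in $\End(M)$ and let $I$ be the image of the augmentation ideal, so that $I$ is nilpotent. The elements $(y-1)+I^{w+1}$, with $y\in\gamma_w(P)$, span a Lie subring $\fL$ of the graded ring $\bigoplus_wI^w/I^{w+1}$.

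Take $y_i\in\gamma_{w_i}(P)$ for $1\le i\le n$. For $D\subseteq\{1,\dots,n\}$ let $y_D$ be the ordered product of the $y_i$ with $i\in D$. Expanding in the elements $y_i-1$, we find
\[
0=\sum_D(-1)^{n-|D|}(y_D-1)^n\equiv s_n(y_1-1,\dots,y_n-1)\pmod{I^{w_1+\dots+w_n+1}},
\]
because only the monomials involving every $y_i-1$ survive. So $s_n$ vanishes on $\fL$. Lemma~\ref{zel} gives $h(n)I^{c(n)}\subseteq I^{c(n)+1}$. Since $p\nmid h(n)$, we conclude that $I^{c(n)}=0$.
\end{proof}

\begin{lemma}\label{small}
Given a prime $p$ and positive integers $m,n,j$, there is $r$ with the following property. Let $A$ be a finite quotient of the group ring $\Z_pP$ of a finite $p$-group $P$. Let $Q$ be a subgroup of $1+p^4A$ with $Q'\le Q^{p^2}$. If $(y^m-1)^n=0$ for all $y$ in some coset $y_0Q^{p^j}$ of $Q$, then $(y_1-1)\cdots(y_{c(n)}-1)=0$ for all $y_i\in Q^{p^r}$.
\end{lemma}

\begin{proof}
We first lift $Q$ to a uniform pro-$p$ group. Write $\Lambda=\Z_pP$ and $A=\Lambda/\mathfrak a$. Put $\mathfrak c=\mathfrak a\cap p^4\Lambda$ and $\mathfrak b=p^{-2}\mathfrak c$; these are ideals of $\Lambda$ contained in $p^2\Lambda$.

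The maps $\exp$ and $\log$ are inverse bijections between $p^2\Lambda$ and $1+p^2\Lambda$. If $\mathfrak d\subseteq p^2\Lambda$ is an ideal and $u\in\mathfrak d$, then $u^i\in p^{2(i-1)}\mathfrak d$, while $p^i$ does not divide $i!$. Hence $\exp(\mathfrak d)=1+\mathfrak d$. In particular, every element of $1+\mathfrak c$ is the $p^2$th power of an element of $1+\mathfrak b$.

Let $\tilde Q$ be the preimage of $Q$ in $1+p^4\Lambda$, so that $\tilde Q/(1+\mathfrak c)\cong Q$, and put $U=\tilde Q(1+\mathfrak b)$. Since $[1+p^2\Lambda,1+\mathfrak b]\le1+\mathfrak c$, we have
\[
U'\le\tilde Q'(1+\mathfrak c)\le\tilde Q^{p^2}(1+\mathfrak c)\le U^{p^2}.
\]
As an open subgroup of $1+p^2\Lambda$, the group $U$ is finitely generated and torsion-free. So $U$ is uniform. By the Lie theory of uniform groups \cite[Chapters 4 and 7]{DDMS}, the set $\fL=\log U$ is a $\Z_p$-Lie subalgebra of $\Lambda$. Moreover $\log$ maps the cosets of $U^{p^i}$ onto the additive cosets of $p^i\fL$.

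Let $\tilde y_0\in\tilde Q$ be a preimage of $y_0$, and let $Y=\log\tilde y_0$. If $X\in Y+p^j\fL$, then
\[
\exp X\in\tilde y_0U^{p^j}\subseteq\tilde y_0\tilde Q^{p^j}(1+\mathfrak b),
\]
and so $(\exp(mX)-1)^n\in\mathfrak a+\mathfrak b$. Now $\exp(mX)-1$ is the product of $mX$ and a unit commuting with $X$. Since $p^2\mathfrak b\subseteq\mathfrak a$, it follows that $p^2m^nX^n\in\mathfrak a$.

This is a polynomial condition on an additive coset, so we can take differences. For $X_1,\dots,X_n\in\fL$,
\[
\sum_{D\subseteq\{1,\dots,n\}}(-1)^{n-|D|}\Big(Y+p^j\sum_{i\in D}X_i\Big)^n=p^{jn}s_n(X_1,\dots,X_n).
\]
Let $p^w$ be the $p$-part of $p^{2+jn}m^n$. We have shown that $s_n$ vanishes on the image $\fL_0$ of $p^w\fL$ in $A$. Let $p^v$ be the $p$-part of $h(n)$. By Lemma~\ref{zel}, $p^v$ annihilates every product of at least $c(n)$ elements of $\fL_0$.

Put $r=w+v+1$. Any $y\in Q^{p^r}$ is the image of $\exp(p^rX)$ for some $X\in\fL$, and
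\[
\exp(p^rX)-1=\sum_{i\ge1}\frac{p^{(v+1)i}}{i!}\,(p^wX)^i .
\]
All the coefficients lie in $p^v\Z_p$. Thus $y-1$ is $p^v$ times a sum of nonempty products of elements of $\fL_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baire}]
Let $X_n$ be the set of $x\in G$ such that $M(x^{n!}-1)^n=0$ for all abelian sections $M$. Each section imposes a condition in a finite quotient, so $X_n$ is closed. By hypothesis $L\subseteq\bigcup_nX_n$. The Baire category theorem therefore gives the following.
\begin{itemize}
\item[$(*)$] Every closed subgroup $Q$ of $L$ has an open normal subgroup $Q_1$ such that some coset of $Q_1$ in $Q$ is contained in some $X_n$.
\end{itemize}

Write $L=\prod_pL_p$ as the product of its Sylow subgroups, and let $\mathcal S_p$ be the family of abelian sections of $G$ of $p$-power order. For $q\ne p$, the normal subgroup $L_q$ centralizes every member of $\mathcal S_p$. For each $p$ we shall find a closed subgroup $L_p^*\le L_p$, normal in $G$, and an integer $c_p$, such that $L_p/L_p^*$ has finite exponent and
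\begin{equation}\label{eq:stab}
M(y_1-1)\cdots(y_{c_p}-1)=0\qquad\text{for all }M\in\mathcal S_p,\ y_i\in L_p^*.
\end{equation}

Apply $(*)$ to $L$, obtaining a coset $x_0L_1\subseteq X_n$. Let $\pi$ be the set of primes dividing $n!\,h(n)\,|L:L_1|$. Suppose that $p\notin\pi$. Every element of $L_p$ is then the $p$-component of an element of $x_0L_1$, and every element of $L_p$ is an $n!$th power in $L_p$. Hence $M(y-1)^n=0$ for all $y\in L_p$ and $M\in\mathcal S_p$. By Lemma~\ref{large} we can take $L_p^*=L_p$ and $c_p=c(n)$.

Now let $p\in\pi$. For $M\in\mathcal S_p$ let $A_M$ be the image of $\Z_pL_p$ in $\End(M)$. Define
\[
K=\{y\in L_p\mid \text{the image of $y$ lies in }1+p^4A_M\text{ for all }M\in\mathcal S_p\}.
\]
This is a closed normal subgroup of $G$. Let $y\in L_p\cap X_k$. Then $(y^{k!}-1)^{p^k}=0$ in each $A_M$, so $y^{k!p^k}\in1+pA_M$, and $y^{k!p^{k+3}}\in K$. Thus $L_p/K$ is a torsion group, and by \eqref{eq:FE} it has finite exponent.

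Put $Q=K^{p^2}$. We claim that $\bar Q'\le\bar Q^{p^2}$, where the bar denotes images in any finite continuous quotient of $G$. Let $D=\bar K'$. As $D/D'\in\mathcal S_p$, the definition of $K$ and the three subgroup lemma give
\[
[D,\bar K]\le D^{p^4}D'\le D^{p^4}[D,\bar K,\bar K].
\]
Since $\bar K$ is nilpotent, $[D,\bar K]\le D^{p^4}$. So, modulo $D^{p^4}$, the group $\bar K$ has class at most $2$ and its $p^2$th powers commute. Therefore $\bar Q'\le D^{p^4}\le\bar Q^{p^2}$, as claimed.

By $(*)$ there are $y_0\in Q$ and positive integers $j,k$ with $y_0Q^{p^j}\subseteq X_k$. Lemma~\ref{small} applies to the image of $Q$ in each $A_M$, with parameters $k!,k,j$ that do not depend on $M$. Hence \eqref{eq:stab} holds with $L_p^*=Q^{p^r}$ for a suitable $r$, and with $c_p=c(k)$.

Let $L^*=\prod_pL_p^*$. As $\pi$ is finite, $L/L^*$ has finite exponent and the integers $c_p$ have a maximum $c$. Let $W$ be the image of $L^*$ in a finite continuous quotient of $G$, and let $C=\gamma_{c+1}(W)$. Applying \eqref{eq:stab} to the Sylow subgroups of $C/C'$, we obtain
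\[
\gamma_{2c+1}(W)=[C,{}_c\,W]\le C'\le\gamma_{2c+2}(W).
\]
Since $W$ is nilpotent, $\gamma_{2c+1}(W)=1$. So $L^*$ is nilpotent of class at most $2c$.
\end{proof}

\section{The class of virtually nilpotent groups}

To apply Theorem~\ref{baire} we need a large normal pronilpotent subgroup, and for this we must control the nonabelian chief factors. The following counterpart of Lemma~\ref{fox} rests on the argument behind Shapiro's lemma.

\begin{lemma}\label{nonab}
Let $H=F/R$ be virtually nilpotent, and choose $d$ such that every subgroup of $H$ can be generated by $d$ elements. Let $M$ be a normal subgroup of a finite group $K$ which is a direct product of nonabelian simple groups, and let $x\in K$. If $(x,y)$ satisfies $R$ for more than half of the elements $y$ of some coset of $M$, then all cycles of $x$ on the simple factors of $M$ have length at most $d+1$.
\end{lemma}

\begin{proof}
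Fix $y$ in the coset such that $(x,y)$ satisfies $R$, and let $H$ act on $M$ by $a\mapsto x$, $b\mapsto y$. Let $T$ be a simple factor, with stabilizer $H_T$. Let $M_0$ be the product of the $m$ factors in the $H$-orbit of $T$, and suppose that $x$ has $s$ cycles on these factors.

If $z\in M$ and $(x,yz)$ satisfies $R$, then $w\mapsto w(x,y)^{-1}w(x,yz)$ defines a cocycle $H\to M$ taking $a$ to $1$ and $b$ to $z$. Projecting to $M_0$, we obtain more than $|T|^m/2$ distinct maps $\delta\colon H\to M_0$ with
\[
\delta(hk)=\delta(h)^k\delta(k),\qquad\delta(a)=1.
\]

For such a map let $f(h)$ be the $T$-component of $\delta(h)$. The $T$-component of $\delta(h)^k$ is $f(hk)f(k)^{-1}$ for every $k\in H$, so $f$ determines $\delta$. Moreover $f(ah)=f(h)$ for all $h\in H$, and $f(hk)=f(h)^kf(k)$ if $k\in H_T$. Hence $f$ is determined by its values on $d$ generators of $H_T$ and on representatives of the $s$ double cosets $\langle a\rangle hH_T$.

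It follows that $|T|^m/2<|T|^{d+s}$, so $m-s\le d$. Thus no cycle of $x$ in this orbit is longer than $d+1$.
\end{proof}

Let $\Fit(G)$ be the set of elements of $G$ whose image in every finite continuous quotient lies in the Fitting subgroup of that quotient. It is a closed normal pronilpotent subgroup.

We use a theorem of Larsen and Shalev \cite[Theorem 1.5]{LS}: if a nontrivial word takes the value $1$ with positive probability on a profinite group, then only finitely many nonabelian simple groups occur as composition factors of its finite continuous quotients. This theorem relies on the classification of finite simple groups.

\begin{prop}\label{fit}
If $G$ is $\fV$-positive, then $G/\Fit(G)$ has finite exponent.
\end{prop}

\begin{proof}
By \eqref{eq:union} and Fubini's theorem, for some $k$ the pairs satisfying $R_k$ form a subset of positive measure in $G\times G$. Since $R_k\ne1$, the orders of the nonabelian composition factors of the finite continuous quotients of $G$ are bounded by some integer $\tau$.

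Fix $x\in G$. Choose $R$ with $F/R$ virtually nilpotent and $\mu(\Omega_R(x,G))>0$. Let $N$ be given by Lemma~\ref{density} for this set, and let $d$ be as in Lemma~\ref{nonab}. By \eqref{eq:split}, every chief factor of a finite continuous quotient of $G$ is either centralized by $N$ or $G$-isomorphic to a section $A/B$ with $A\le N$. In the second case, if the factor is nonabelian, Lemma~\ref{nonab} shows that $x^{(d+1)!}$ normalizes each of its simple factors, so $x^{(d+1)!\,\tau!}$ centralizes it. Together with Proposition~\ref{point}(1), this gives a power $u=x^t$, with $t\geq1$, that centralizes all nonabelian chief factors and acts unipotently on all abelian ones.

Let $\bar G$ be a finite continuous quotient of $G$, and let $u_p$ be the $p$-part of the image of $u$. For a prime $q\ne p$, the element $u_p$ centralizes every chief factor of $\bar G$ of order divisible by $q$. The intersection of the centralizers of these factors is $O_{q',q}(\bar G)$, so $u_p\in O_{q'}(\bar G)$. As this holds for all $q\ne p$, we get $u_p\in O_p(\bar G)$.

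Hence $u\in\Fit(G)$. So $G/\Fit(G)$ is a torsion group, and \eqref{eq:FE} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vnil}]
We show that (1) implies (3). By Proposition~\ref{point}(1), every element of $G$ is quasi-unipotent. Apply Theorem~\ref{baire} to $L=\Fit(G)$. The resulting subgroup $L^*$ is nilpotent, and $G/L^*$ has finite exponent by Proposition~\ref{fit}.

\smallskip\noindent
Condition (3) implies (2), because torsion profinite groups are locally finite \cite{Zper}. Clearly (2) implies (1).

\smallskip\noindent
The equivalence of (3) and (4) is the result of Mal'cev and of \cite{BMM} recalled in the introduction, since the closure of a normal nilpotent subgroup is again normal and nilpotent.
\end{proof}

\section{The class of nilpotent groups}

We begin with pronilpotent groups. The results of the previous section are not needed here.

\begin{prop}\label{pronil}
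A pronilpotent $\fN$-positive group $G$ is $n$-Engel for some $n$.
\end{prop}

\begin{proof}
By Proposition~\ref{point} and Theorem~\ref{baire}, $G$ has a closed normal nilpotent subgroup $L$, of class $c$ say, such that $G/L$ has finite exponent $e$. By the solution of the restricted Burnside problem \cite{Zodd,Ztwo}, the $2$-generator subgroups of $G/L$ are finite of bounded order. They are nilpotent, so $G/L$ is $n_0$-Engel for some $n_0$.

Let $\mathcal C$ be the family of abelian sections of $G$ centralized by $L$, and put
\[
G_k=\bigcap_{M\in\mathcal C}C_G(e^kM).
\]
These subgroups are closed and form an ascending chain. Let $x\in G$. On all $M\in\mathcal C$ we have $x^e=1$, and $(x-1)^n=0$ for some $n$ independent of $M$, by Proposition~\ref{point}(2). In $\Z[t]$ we have $t^e-1\equiv e(t-1)$ modulo $(t-1)^2$. Hence $e^n(t-1)$ lies in the ideal generated by $t^e-1$ and $(t-1)^n$, and so $x\in G_n$.

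Thus the subgroups $G_k$ cover $G$. By the Baire category theorem one of them is open. As it has finite index and the chain is ascending, $G=G_k$ for some $k$.

Let $M\in\mathcal C$ be a $p$-group and let $x\in G$. The submodule $M_1=M(x-1)$ of the $\langle x\rangle$-module $M$ is annihilated by $e^k$, hence by $p^{ke}$. Since $G$ is pronilpotent, $x$ acts on $M$ as an automorphism of $p$-power order dividing $e$. Therefore $M_1(x-1)^e\subseteq pM_1$, and $M(x-1)^{1+ke^2}=0$. The last equality then holds for all $M\in\mathcal C$.

In any finite continuous quotient of $G$, the lower central factors of the image of $L$ belong to $\mathcal C$. It follows that $G$ is $n$-Engel for $n=n_0+c(1+ke^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
We show that (1) implies (3). The closure of a nilpotent subgroup is pronilpotent, so by \cite[Theorem 3]{DLMS} there is a finite normal subgroup $K$ such that $G/K$ is pronilpotent. The image of $\Omega_{\fN}(x,G)$ in $G/K$ is contained in $\Omega_{\fN}(xK,G/K)$. Hence $G/K$ is $\fN$-positive, and Proposition~\ref{pronil} applies.

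\smallskip\noindent
To see that (3) implies (2), choose an open normal subgroup $N$ with $N\cap K=1$. Let $x\in G$ and $y\in N$. The image of $\langle x,y\rangle$ in $G/N$ is cyclic, and its image in $G/K$ is nilpotent by \cite{WZ}. So $\langle x,y\rangle$ is nilpotent, and $P_{\fN}(x,G)\ge|G:N|^{-1}$.

\smallskip\noindent
Clearly (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{engel}]
Let $G$ be a compact Engel group with identity component $G_0$. The profinite group $G/G_0$ is locally nilpotent by \cite{WZ}, so it is pronilpotent and $\fN$-positive. By Proposition~\ref{pronil} it is $n$-Engel for some $n$. It remains to check that $G_0$ is central, for then $G$ is $(n+1)$-Engel. By the Peter--Weyl theorem, it is enough to do this when $G$ is a Lie group.

A nonabelian compact connected Lie group contains $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, and hence a finite subgroup that is not nilpotent. Finite Engel groups are nilpotent, so $G_0$ is a torus. Let $x\in G$. The kernels of the endomorphisms $(x-1)^k$ of $G_0$ are closed subgroups covering $G_0$. One of them is open by Baire's theorem, and so it equals $G_0$. Thus $x$ acts unipotently on the Lie algebra of $G_0$. This action has finite order because $G/G_0$ is finite, and therefore it is trivial.
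\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abdollahi and M. Soleimani Malekan, \emph{Profinite groups with many elements of bounded order}, arXiv:2012.13886.

\bibitem{BMM} R. G. Burns, O. Macedo\'nska and Y. Medvedev, \emph{Groups satisfying semigroup laws, and nilpotent-by-Burnside varieties}, J. Algebra \textbf{195} (1997), 510--525.

\bibitem{BM} R. G. Burns and Y. Medvedev, \emph{A note on Engel groups and local nilpotence}, J. Austral. Math. Soc. Ser. A \textbf{64} (1998), 92--100.

\bibitem{DLMS} E. Detomi, A. Lucchini, M. Morigi and P. Shumyatsky, \emph{Probabilistic properties of profinite groups}, arXiv:2304.04573.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FE} \emph{Finite exponent for periodic profinite groups}, preprint, December 2026, arXiv:2612.17142.

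\bibitem{LS} M. Larsen and A. Shalev, \emph{Words, Hausdorff dimension and randomly free groups}, Math. Ann. \textbf{371} (2018), 1409--1427.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, revised ed., American Mathematical Society, 2001.

\bibitem{Med} Y. Medvedev, \emph{On compact Engel groups}, Israel J. Math. \textbf{135} (2003), 147--156.

\bibitem{WZ} J. S. Wilson and E. I. Zelmanov, \emph{Identities for Lie algebras of pro-$p$ groups}, J. Pure Appl. Algebra \textbf{81} (1992), 103--109.

\bibitem{Zeng} E. I. Zelmanov, \emph{Engel Lie algebras}, Siberian Math. J. \textbf{29} (1988), 777--781.

\bibitem{Zodd} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 42--59.

\bibitem{Ztwo} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for $2$-groups}, Mat. Sb. \textbf{182} (1991), 568--592.

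\bibitem{Zper} E. I. Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992), 83--95.

\end{thebibliography}

\end{document}
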